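\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\reals}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{The one-dimensional gravitational gas at its critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place $n+1$ particles of equal mass at rest on the line, with independent,
identically distributed gaps of finite variance. Let them move under
one-dimensional gravity and stick together when they collide. For exponential
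gaps we show that the number of clusters at the critical time, divided by
$\sqrt n$, converges in distribution. This proves a conjecture of Vysotsky.
The limit is zero with probability $1/4$ and is half-normal otherwise, and the
same law appears, up to scale, for every gap distribution of finite variance.
For atomless gap distributions we obtain a functional limit over the whole
critical window, with explicit marginals. We also identify the limiting masses
of the clusters at the critical time. The proofs rest on the fact that the sets
of particles that have not yet collided form a continuum of embedded
regenerative sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent, identically distributed, strictly positive
random variables with mean $1$ and variance $\sigma^2\in(0,\infty)$. Place
particles labeled $0,\ldots,n$ at rest on the line. Each has mass $1/(n+1)$, and
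particle $i$ lies a distance $X_i/(n+1)$ to the right of particle $i-1$. The
acceleration of a particle is the total mass on its right minus the total mass
on its left. Colliding particles merge into a {\em cluster}, with conservation
of mass and momentum. Write $K_n(t)$ for the number of clusters at time $t$,
counting single particles, and set
\[
T_n:=\min\{t : K_n(t)=1\}.
\]
The {\em Poisson model} is the case where $X_1$ is exponential. In the
{\em uniform model} the initial positions are instead $n+1$ independent uniform
points of $[0,1]$.

This gas is studied in \cite{MP,Gir01,Gir05,LS,Vy08}. Its critical time is
$t=1$. In the Poisson and uniform models $T_n\to1$ in probability, while
$K_n(t)/n\to1-t^2$ for $t<1$, with Gaussian fluctuations of order $\sqrt n$
\cite{Vy08}. Vysotsky \cite{Vy08} conjectured that in the Poisson model
$K_n(1)/\sqrt n$ converges in distribution to a limit that has an atom at zero
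but does not vanish identically; see also the survey \cite{AS}. He showed that
$\P\{K_n(1)=1\}$ stays away from zero, and he expressed $\E[K_n(1)]$ through the
probability that an integrated random walk stays positive. The asymptotics of
that probability \cite{Vy14,DW} show that $\E[K_n(1)]/\sqrt n$ converges. To our
knowledge, convergence in distribution has remained open.

We prove the conjecture, for all gap distributions, in Section~\ref{S:law}.
Write $\phi$ for the standard normal density and
$\bar\Phi(x):=\int_x^\infty\phi$.

\begin{thm}
\label{T:critical}
There is a constant $\kappa\in(0,\infty)$, depending only on the distribution of
$X_1$, such that
\[
\lim_{n\to\infty}\P\{K_n(1)>\kappa\sigma x\sqrt n\}=\tfrac32\,\bar\Phi(x),
\quad x>0.
\]
Moreover, $\P\{K_n(1)=1\}\to\frac14$. In the Poisson model $\kappa=\sigma=1$.
\end{thm}

To describe the times near $1$, define for a bounded measurable function $f$ on
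$[0,1]$
\[
\Delta(f):=\sup_{0\le x<1}\frac1{1-x}\int_x^1f-\inf_{0<x\le1}\frac1x\int_0^xf.
\]
This is the total increase in slope of the convex minorant of
$x\mapsto\int_0^xf$. Let $B$ be a standard Brownian motion, put $\iota(x):=x$,
and let $B^\circ:=B-B_1\iota$ be the associated bridge. The next two results are
proved in Sections~\ref{S:count} and~\ref{S:law}, respectively.

\begin{thm}
\label{T:window}
If the distribution of $X_1$ has no atoms, then
\[
\left(n^{-1/2}K_n(1+s/\sqrt n)\right)_{s\in\reals}
\Rightarrow
\left(\kappa\,\Delta(\sigma B-2s\iota)\right)_{s\in\reals}
\]
for the topology of uniform convergence on compact sets. In the uniform model
the same holds with the limit $(\Delta(B^\circ-2s\iota))_{s\in\reals}$.
\end{thm}

\begin{thm}
\label{T:formula}
For $b\in\reals$ and $x\ge\max(b,0)$,
\[
\P\{\Delta(B^\circ+b\iota)>x\}=\frac{\phi(3x-2b)}{\phi(b)}
=\exp\left(-\tfrac32(x-b)(3x-b)\right).
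\]
\end{thm}

Giraud \cite{Gir01} expressed the limit of $\sqrt n(T_n-1)$ in the uniform model
as a functional of $B^\circ$. Theorem~\ref{T:formula} gives its distribution.

\begin{cor}
\label{C:uniform}
In the uniform model, for $x>0$,
\[
\P\{K_n(1)>x\sqrt n\}\to e^{-9x^2/2}
\quad\text{and}\quad
\P\{\sqrt n(T_n-1)>x\}\to e^{-6x^2}.
\]
\end{cor}

Now let $\mathcal M_n$ consist of $0$, $1$, and the points $j/(n+1)$ such that
particles $j-1$ and $j$ are in different clusters at time $1$. The lengths of
the gaps of $\mathcal M_n$ are the cluster masses, read from left to right. We
prove the following in Section~\ref{S:masses}.

\begin{thm}
\label{T:masses}
For any distribution of $X_1$ as above, $\mathcal M_n$ converges in distribution
for the Hausdorff metric. With probability $\frac14$ the limit is $\{0,1\}$.
Otherwise it is distributed as $\{0,1\}\cup(D_1+D_2\mathcal B)$, where
$(D_1,D_2,D_3)$ is Dirichlet with parameters $(\frac14,\frac12,\frac14)$ and
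$\mathcal B$ is the zero set of an independent Brownian bridge.
\end{thm}

Our method comes from Evans and Ouaki \cite{EO}, who build on Bertoin
\cite{Ber99}. They regard the sets on which a path touches its minorants as
regenerative sets nested by a slope parameter, and they compare such sets through
quotients of Laplace exponents. Here the sets consist of the particles that have
not collided by time $t$, and the slope is $1-t^2$. We establish their
regenerative structure in Section~\ref{S:regen} and compare them with ladder
times in Section~\ref{S:ladder}. The number of clusters is then essentially an
additive functional of a renewal process.

The contact set of integrated Brownian motion with its convex minorant was
studied, with a parabolic drift, by Sinai \cite{Sin} and by Bertoin
\cite{Ber98}, who found its regenerative structure. Splitting an integrated walk
at a corner of its minorant is an idea from \cite{Vy08,DDG}. Our use of Harris's
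inequality follows Peres \cite{Per}. The cyclic shift argument is in the style
of Spitzer \cite{Spi}; see \cite{DK} for a related formula for the area of the
simple random walk.

\section{A family of embedded regenerative sets}
\label{S:regen}

\begin{notation}
Fix $\delta\in\reals$. Put $\xi_k:=X_k-1+\delta$, $S_0:=0$, and
$S_k:=\xi_1+\cdots+\xi_k$. We attach a superscript $\delta$ to an object only
when the dependence matters. For integers $i\le j$, let $\bar S(i,j)$ be the
arithmetic mean of $S_i,\ldots,S_j$, and define the events
\begin{align*}
R(i,j)&:=\{\bar S(i+1,l)>S_i\text{ for all }i<l\le j\},\\
L(i,j)&:=\{\bar S(l,j-1)<S_j\text{ for all }i\le l<j\},\\
E(i,j)&:=R(i,j)\cap L(i,j).
\end{align*}
These events depend only on $\xi_{i+1},\ldots,\xi_j$ and are increasing in those
variables. Reversing the order of the steps interchanges $R$ and $L$. Set
\[
p_n:=\P(R(0,n))=\P(L(0,n)),\qquad u_n:=\P(E(0,n)).
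\]
\end{notation}

Increasing events of independent variables are positively correlated (Harris's
inequality). Together with the independence of the two halves of the walk, this
gives
\begin{equation}
\label{E:harris}
p_n^2\le u_n\le p_{\lfloor n/2\rfloor}^2 .
\end{equation}

\begin{defn}
An integer $j\in[i,k]$ is {\em free} in $[i,k]$ if $L(i,j)\cap R(j,k)$ holds.
Write $\Z[i,k]$ for the set of free points. An integer $j\in(i,k]$ is a
{\em break} of $[i,k]$ if
\[
J_j[i,k]:=\Bigl(\min_{j\le l\le k}\bar S(j,l)-\max_{i\le l<j}\bar S(l,j-1)\Bigr)^+
\]
is strictly positive. The interval is $[0,n]$ when it is not mentioned. Write
$N_n$ for the number of breaks and $\Delta_n:=\sum_{j=1}^nJ_j$.
\end{defn}

Take $\delta=1-t^2$. If collisions are ignored, then particle $i$ has
acceleration $(n-2i)/(n+1)$, so its position at time $t$ is $S_i/(n+1)$ plus a
term that does not depend on $i$. The barycenter criterion \cite{MP,Vy08} states
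that particles $j-1$ and $j$ merge at the first time when, for some $i<j\le k$,
the centers of mass of $\{i,\ldots,j-1\}$ and $\{j,\ldots,k\}$ meet under this
collision-free motion. The signed distance between these centers decreases with
$t$. Hence the two particles are in different clusters at time $t$ exactly when
$j$ is a break, and
\begin{equation}
\label{E:KN}
K_n(t)=1+N_n^{1-t^2}.
\end{equation}
By Lemma~\ref{L:geometry}(i) below, the free points are the particles that have
not collided.

\begin{remark}
The sets $\Z^\delta[0,n]$ increase with $\delta$. Given $j\in\Z^\delta[0,n]$, the
steps on the two sides of $j$ are independent. By Lemma~\ref{L:geometry}(ii), for
every $\delta'\ge\delta$ the free points and breaks on either side of $j$ are
determined by the steps on that side. Thus all the larger sets regenerate at the
points of a smaller one. This is the analogue on a finite interval of the
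embeddings in \cite{EO}.
\end{remark}

By Lemma~\ref{L:geometry}(ii), we have $\Z[0,n]=\{k_0<\cdots<k_r\}$ if and only if
\begin{equation}
\label{E:product}
\Z[0,k_0]=\{k_0\},\quad
\Z[k_{i-1},k_i]=\{k_{i-1},k_i\}\ (1\le i\le r),\quad
\Z[k_r,n]=\{k_r\}.
\end{equation}
These conditions involve disjoint sets of steps.

\begin{notation}
A {\em block} is a sequence $\omega$ of $k\ge1$ steps for which
$\Z[0,k]=\{0,k\}$. Write $\ell(\omega):=k$, let $H(\omega)$ be the sum of its
steps, and let $N(\omega)$ be its number of breaks. By Lemma~\ref{L:geometry}(i),
$N\ge1$ and $H=\sum_jJ_j[0,k]>0$. Define a measure on blocks by
\[
\Q:=\sum_{k\ge1}\P\{(\xi_1,\ldots,\xi_k)\in\cdot\,,\ \Z[0,k]=\{0,k\}\}.
\]
Let $\omega_1,\ldots,\omega_{\rho_n}$ be the blocks between consecutive points of
$\Z[0,n]$, with $\rho_n:=0$ if there are fewer than two such points. Put
$H_n:=\sum_iH(\omega_i)$. For $0\le z<1$ and $\Re w\le0$ set
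\begin{gather*}
P(z):=\sum_{n\ge0}z^np_n,\qquad F(z,w):=\Q[z^\ell e^{wH}],\\
U(z,w):=\sum_{n\ge0}z^n\,\E[e^{wS_n};E(0,n)].
\end{gather*}
For imaginary $w$ set
$G(z,w):=\sum_{n\ge0}z^n\,\E[e^{wS_n};\Z[0,n]=\{n\}]$.
\end{notation}

\begin{prop}
\label{P:regen}
The following hold for every $\delta$.
\begin{itemize}
\item[(i)] The total mass of $\Q$ is at most $1$, and $U=1/(1-F)$.
\item[(ii)] For imaginary $w$ and $v\ge0$,
\[
\sum_nz^n\,\E[e^{wS_n-vH_n};\Z[0,n]\ne\emptyset]=G(z,w)^2\,U(z,w-v).
\]
\item[(iii)] For a nonnegative measurable function $Y$ on blocks,
\[
\sum_nz^n\,\E\Bigl[\sum_{i\le\rho_n}Y(\omega_i)\Bigr]=P(z)^2\,\Q[z^\ell Y].
\]
\item[(iv)] For $r\ge1$ and a measurable set $\Gamma$ of $r$-tuples of blocks,
\[
\P\{\rho_n\ge r,\ (\omega_1,\ldots,\omega_r)\in\Gamma\}\le\Q^{\otimes r}(\Gamma).
\]
\end{itemize}
\end{prop}

\begin{proof}
The event $E(0,n)$ says that $0$ and $n$ are free, so \eqref{E:product} gives
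$U=\sum_{r\ge0}F^r$. Since $U(z,0)<\infty$, we have $F(z,0)<1$ for all $z<1$, and
(i) follows. Part (ii) follows from \eqref{E:product} after reversing the steps
in $[k_r,n]$. For (iii), note that $j<k$ are consecutive free points exactly when
$L(0,j)$ holds, the steps between them form a block, and $R(k,n)$ holds.

For (iv), put $g_k:=\P\{\Z[0,k]=\{k\}\}$. Decompose according to the first free
point. The left side is the integral over $\Gamma$, with respect to
$\Q^{\otimes r}$, of $\sum_{k=0}^mg_kp_{m-k}$, where $m$ is $n$ minus the total
length of the $r$ blocks. This sum is zero if $m<0$, and otherwise it equals
$\P\{\Z[0,m]\ne\emptyset\}\le1$.
\end{proof}

\section{Comparison with the ladder times}
\label{S:ladder}

The counterpart of $U$ for the strict ascending ladder times of $S$ is
\[
W(z,w):=\exp\Bigl(\sum_{n\ge1}\frac{z^n}n\,\E[e^{wS_n};S_n>0]\Bigr).
\]
Free points need not be ladder times. Nevertheless, the next result shows that
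$\log(W/U)$ is the transform of a positive measure, just as for the nested ladder
sets in \cite{EO}.

\begin{prop}
\label{P:cyclic}
Let $\mathcal C_n$ be the event that some cyclic shift of $(\xi_1,\ldots,\xi_n)$
satisfies $E(0,n)$. Then $\mathcal C_n\subseteq\{S_n>0\}$ and
\[
U(z,w)=\exp\Bigl(\sum_{n\ge1}\frac{z^n}n\,\E[e^{wS_n};\mathcal C_n]\Bigr).
\]
\end{prop}

\begin{proof}
The inclusion follows from Lemma~\ref{L:geometry}(i). Extend
$\xi_1,\ldots,\xi_n$ periodically in both directions, and let $\mathcal P$ be the
$n$-periodic set of integers $k$ for which $E(k,k+n)$ holds. Thus
$\mathcal C_n=\{\mathcal P\ne\emptyset\}$.

Suppose that $0\in\mathcal P$. We claim that $\mathcal P\cap[0,n]=\Z[0,n]$. If
$k\in\mathcal P\cap[0,n]$, then $L(k-n,k)$ and $R(k,k+n)$ hold, and so
$k\in\Z[0,n]$. Conversely, let $k\in\Z[0,n]$. Since $n$ is free in $[0,2n]$,
Lemma~\ref{L:geometry}(ii) shows that $k$ and $k+n$ are free in $[0,2n]$, and so
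$k\in\mathcal P$.

Hence $\#(\mathcal P\cap[0,n))=\rho_n$ on $E(0,n)$. Invariance under cyclic shifts
now gives
\[
\E[e^{wS_n};\mathcal C_n]
=\sum_{k=0}^{n-1}\E\Bigl[\frac{e^{wS_n}}{\#(\mathcal P\cap[0,n))};k\in\mathcal P\Bigr]
=n\,\E\Bigl[\frac{e^{wS_n}}{\rho_n};E(0,n)\Bigr].
\]
Multiply by $z^n/n$ and sum. By \eqref{E:product} the result is
$\sum_{r\ge1}F^r/r=-\log(1-F)$.
\end{proof}

From now on $c$ and $C$ are positive, finite constants that may change from line
to line. We use three known facts about the walk with $\delta=0$. First, by
\cite{DDG}, every centered walk with finite, nonzero variance satisfies
\begin{equation}
\label{E:DDG}
c(n+1)^{-1/4}\le p^0_n\le C(n+1)^{-1/4}.
\end{equation}
Second, if $\tau$ is the first strict ascending ladder time, then by
\cite[XVIII.3 and XVIII.5]{Fel} there is $c_0\in(0,\infty)$ such that
\begin{equation}
\label{E:ladder}
\begin{gathered}
1/W^0(z,w)=1-\E[z^\tau e^{wS^0_\tau}],\qquad \E[S^0_\tau]=c_0\sigma,\\
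1-\E[z^\tau]\sim c_0\sqrt{2(1-z)}\quad\text{as }z\uparrow1.
\end{gathered}
\end{equation}
Third, the concentration inequality \cite[Chapter III]{Pet} gives
\begin{equation}
\label{E:conc}
\P\{x<S^0_n\le x+y\}\le C(1+y)/\sqrt n,\quad x\in\reals,\ y\ge0.
\end{equation}

\begin{prop}
\label{P:compare}
\begin{itemize}
\item[(i)] The measure $\Q^0$ is a probability measure. There is
$c_1\in(0,\infty)$ such that for $q>0$ and $\Re\beta\le0$,
\[
\lim_{\eps\downarrow0}\eps\,U^0(e^{-q\eps^2},\eps\beta/\sigma)=\frac{c_1}{\sqrt{2q}-\beta}.
\]
\item[(ii)] For each $a>0$ there is a constant $C$ such that
$p_k^\delta\le C(k+1)^{-1/4}$ whenever $\delta\sqrt k\le a$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Take $\delta=0$. By \eqref{E:harris} and \eqref{E:DDG},
$U(z,0)\ge c(1-z)^{-1/2}$. In particular $F(z,0)\to1$ as $z\uparrow1$, so $\Q$ has
mass $1$. By Proposition~\ref{P:cyclic},
\[
\frac{W(z,w)}{U(z,w)}
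=\exp\Bigl(\sum_{n\ge1}\frac{z^n}n\,\E[e^{wS_n};\{S_n>0\}\setminus\mathcal C_n]\Bigr).
\]
For $w=0$ the left side stays bounded as $z\uparrow1$, by \eqref{E:ladder}. Hence
\[
\sum_{n\ge1}n^{-1}\P(\{S_n>0\}\setminus\mathcal C_n)<\infty.
\]
By dominated convergence, $W/U$ has a finite, positive limit as $(z,w)\to(1,0)$.
Finally, with $z=e^{-q\eps^2}$ and $w=\eps\beta/\sigma$, \eqref{E:ladder} and
dominated convergence give
\[
1/W(z,w)=1-\E[z^\tau]+\E[z^\tau(1-e^{wS_\tau})]\sim c_0\eps(\sqrt{2q}-\beta).
\]

\noindent
(ii) By monotonicity we may take $k\ge1$ and $\delta=a/\sqrt k$. Put $z=e^{-1/k}$.
By \eqref{E:conc},
\[
\log\frac{W^\delta(z,0)}{W^0(z,0)}=\sum_{l\ge1}\frac{z^l}l\,\P\{-l\delta<S^0_l\le0\}
\le C\sum_{l\ge1}z^l\,\frac{1+l\delta}{l^{3/2}}\le C(1+a).
\]
Therefore, by \eqref{E:harris}, Proposition~\ref{P:cyclic}, and \eqref{E:ladder},
\[
e^{-1}k\,(p_k^\delta)^2\le U^\delta(z,0)\le W^\delta(z,0)\le C\sqrt k. \qedhere
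\]
\end{proof}

\section{Counting the clusters}
\label{S:count}

We first show that most breaks have free points nearby. Put
\[
h_k(y):=\P\Bigl\{\sum_{l=0}^m(y+S_l)>0\text{ for }0\le m\le k\Bigr\}.
\]
For $1\le M\le k$, let $h_{k,M}(y)$ be the probability that this event occurs and
$\Z[0,k]\cap[0,M]=\emptyset$. Both functions vanish for $y\le0$.

By Lemma~\ref{L:geometry}(iii), a break at $j$ implies $L(0,j)$ and $R(j-1,n)$.
Given $\xi_j$, these events are independent. Reversing the steps before $j$, we
obtain
\begin{equation}
\label{E:split}
\P\{j\text{ is a break}\mid\xi_j=y\}\le h_{j-1}(y)\,h_{n-j}(y).
\end{equation}
The same lemma gives two refinements, which may be combined. If we also require
that $[j,j+M]\subseteq[0,n]$ has no free point, then the second factor may be
replaced by $h_{n-j,M}(y)$. If we require that $[j-1-M,j-1]\subseteq[0,n]$ has no
free point, then the first factor may be replaced by $h_{j-1,M}(y)$.

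\begin{lem}
\label{L:h}
Let $y>0$, $m\ge1$, and $\pi_m(y):=\P(R(0,m)\cap\{S_m\ge y\})$. For every $\delta$,
\begin{equation}
\label{E:prefix}
\pi_m(y)\,h_k(y)\le p_k,\qquad
\pi_m(y)\,h_{k,M}(y)\le p_k\,(1-\Q\{\ell\le M\})\sum_{i<m}u_i.
\end{equation}
For each $a>0$ there is a constant $C$ such that
\begin{align}
h^\delta_k(y)&\le C(1+y)^{1/2}(k+1)^{-1/4}\quad\text{if }\delta\sqrt k\le a,
\label{E:h}\\
h^0_{k,M}(y)&\le C(1+y)^{1/2}(k+1)^{-1/4}\min\{1,(1+y)/\sqrt M\}.
\label{E:hM}
\end{align}
\end{lem}

\begin{proof}
Suppose that the first $m$ steps realize the event defining $\pi_m(y)$ and the
next $k$ steps realize the event defining $h_k(y)$. Then $R(0,m+k)$ holds. Since
$p_{m+k}\le p_k$, this gives the first inequality in \eqref{E:prefix}.

If the last $k$ steps realize the event defining $h_{k,M}(y)$, then
$\Z[0,m+k]$ contains $0$ and misses $[m,m+M]$. Let $i$ be its last point before
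$m$, and put $k':=m+k-i$. Then $E(0,i)$ holds, and $\Z[i,m+k]$ contains $i$ and
misses $(i,i+M]$. For fixed $i$ these two events are independent, and the second
has probability
\[
p_{k'}-\sum_{l=1}^M\Q\{\ell=l\}\,p_{k'-l}\le p_k\,(1-\Q\{\ell\le M\}),
\]
because $(p_n)$ is nonincreasing. Summing over $i$ completes the proof of
\eqref{E:prefix}.

Take $m=m_0\lceil(1+y)^2\rceil$ with $m_0$ a large constant. For $\delta\ge0$,
Harris's inequality, \eqref{E:DDG}, and the central limit theorem give
\[
\pi_m(y)\ge p^0_m\,\P\{S^0_m\ge y\}\ge c(1+y)^{-1/2}.
\]
Now \eqref{E:h} follows from Proposition~\ref{P:compare}(ii), and it extends to
$\delta<0$ by monotonicity. For $\delta=0$, \eqref{E:harris} and \eqref{E:DDG} give
$\sum_{i<m}u_i\le C(1+y)$ and
\[
c\sqrt M\le\sum_{i\le M}u_i\le\sum_{r\ge0}\Q\{\ell\le M\}^r=(1-\Q\{\ell\le M\})^{-1}.
\]
Together with \eqref{E:prefix} and \eqref{E:h}, these bounds give \eqref{E:hM}.
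\end{proof}

\begin{prop}
\label{P:LLN}
The expectations $\Q^0[N]$ and $\Q^0[H]$ are finite. Set
\[
\kappa:=\Q^0[N]/\Q^0[H]\in(0,\infty).
\]
Let $\delta=\delta_n=O(n^{-1/2})$, and suppose that either $\delta_n=0$ for all $n$
or the distribution of $X_1$ has no atoms. Then
\[
\frac{N_n-\kappa\Delta_n}{\sqrt n}\to0
\quad\text{and}\quad
\frac{H_n-\Delta_n}{\sqrt n}\to0
\]
in probability. In the Poisson model $\kappa=1$.
\end{prop}

\begin{proof}
Give a break at $j$ the weight $1+J_j$, which is at most $1+\xi_j$. By
\eqref{E:split} and \eqref{E:h}, for $y_0\ge0$ the expected total weight of the
breaks with $\xi_j>y_0$ is at most
\begin{equation}
\label{E:weight}
\begin{split}
&C\,\E[(1+\xi_1)^2;\xi_1>y_0]\sum_{j=1}^nj^{-1/4}(n-j+1)^{-1/4}\\
&\qquad\le C\sqrt n\,\E[(1+\xi_1)^2;\xi_1>y_0].
\end{split}
\end{equation}
By Lemma~\ref{L:geometry}(ii), the breaks within a block $\omega_i$ have total
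weight $(N+H)(\omega_i)$. Taking $\delta=0$ and $y_0=0$, we get from
Proposition~\ref{P:regen}(iii) that
\[
P(z)^2\,\Q^0[z^\ell(N+H)]\le C(1-z)^{-3/2}.
\]
Since $P(z)\ge c(1-z)^{-3/4}$ by \eqref{E:DDG}, we have $\Q^0[N+H]<\infty$.

For fixed $k$, the free points and breaks of $[0,k]$ are determined by the signs
of finitely many nonzero linear forms in the steps. If $X_1$ has no atoms, then
almost surely none of these forms vanishes at $\delta=0$. Thus, under either
hypothesis, dominated convergence gives
\begin{equation}
\label{E:cont}
\Q^{\delta_n}[Y;\ell=k]\to\Q^0[Y;\ell=k]\quad\text{for }Y=1,\ N,\ H.
\end{equation}

Call a break $j$ {\em $M$-remote} if at least one of the intervals $[j-1-M,j-1]$
and $[j,j+M]$ contains no free point. Let $D_{n,M}$ be the total weight of these
breaks. We claim that
\begin{equation}
\label{E:remote}
\lim_{M\to\infty}\limsup_{n\to\infty}n^{-1/2}\,\E[D_{n,M}]=0.
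\end{equation}
The indices within distance $M+1$ of $0$ or $n$ contribute $O(M)$ to the
expectation. By \eqref{E:weight}, the breaks with $\xi_j>y_0$ contribute an
arbitrarily small multiple of $\sqrt n$ once $y_0$ is large. Fix $y_0$, and choose
$m$ so that $R(0,m)\cap\{S_m>y_0\}$ has positive probability when $\delta=0$. This
event is defined by strict inequalities, so
$\liminf_n\pi_m^{\delta_n}(y_0)>0$. For large $n$, \eqref{E:prefix} and
Proposition~\ref{P:compare}(ii) therefore give
\[
h^{\delta_n}_{k,M}(y)\le C(y_0)\,(k+1)^{-1/4}\,(1-\Q^{\delta_n}\{\ell\le M\}),
\quad y\le y_0,\ M\le k\le n.
\]
By the refinements of \eqref{E:split}, the remaining $M$-remote breaks contribute
at most $C(y_0)\sqrt n\,(1-\Q^{\delta_n}\{\ell\le M\})$. Since $\Q^0$ has mass $1$,
\eqref{E:remote} follows from \eqref{E:cont}.

Put $Y_M:=(N-\kappa H)\ind\{\ell\le2M+1\}$. A break that is not $M$-remote lies in
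a block of length at most $2M+1$. Hence
\begin{equation}
\label{E:approx}
\begin{gathered}
0\le\Delta_n-H_n\le D_{n,M},\\
\Bigl|N_n-\kappa\Delta_n-\sum_{i\le\rho_n}Y_M(\omega_i)\Bigr|\le(1+\kappa)D_{n,M}.
\end{gathered}
\end{equation}
This proves the assertion about $H_n$.

Fix $\eta>0$. Since $\E[\rho_n]\le\sum_kp_kp_{n-k}\le C\sqrt n$, there is $b$ with
$\P\{\rho_n>b\sqrt n\}<\eta$ for all $n$. By the definition of $\kappa$,
$\Q^0[Y_M]\to0$ as $M\to\infty$. Choose $M$ so that $b\,|\Q^0[Y_M]|<\eta$ and the
upper limit in \eqref{E:remote} is less than $\eta^2$.

Let $\omega'_1,\omega'_2,\ldots$ be independent with distribution $\Q^{\delta_n}$,
any missing mass being placed on an extra point where $Y_M=0$. Apply
Proposition~\ref{P:regen}(iv) to the event that $r$ is the first index at which
the partial sums of $Y_M$ leave $[-2\eta\sqrt n,2\eta\sqrt n]$, and sum over $r$.
This gives
\begin{multline*}
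\P\Bigl\{\rho_n\le b\sqrt n,\ \Bigl|\sum_{i\le\rho_n}Y_M(\omega_i)\Bigr|>2\eta\sqrt n\Bigr\}\\
\le\P\Bigl\{\max_{r\le b\sqrt n}\Bigl|\sum_{i\le r}Y_M(\omega'_i)\Bigr|>2\eta\sqrt n\Bigr\}.
\end{multline*}
The variables $Y_M(\omega'_i)$ have second moments bounded in $n$, and their mean
tends to $\Q^0[Y_M]$ by \eqref{E:cont}. By Kolmogorov's inequality the right side
tends to zero. With \eqref{E:approx} and Markov's inequality we conclude that
\[
\limsup_{n\to\infty}\P\{|N_n-\kappa\Delta_n|>(3+\kappa)\eta\sqrt n\}\le2\eta.
\]

Finally, consider the Poisson model with $\delta=0$. We have $J_j=(\xi_j-V_j)^+$,
where
\[
V_j:=\max_{l\ge j}\bigl(S_j-\bar S(j,l)\bigr)+\max_{l<j}\bigl(\bar S(l,j-1)-S_{j-1}\bigr)
\]
is nonnegative and independent of $\xi_j$. Lack of memory gives
$\E[J_j]=\P\{J_j>0\}$, and so $\E[N_n]=\E[\Delta_n]$. A break that lies in no block
is $M$-remote for every $M$. Thus \eqref{E:remote} gives
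$\E[\sum_i(N-H)(\omega_i)]=o(\sqrt n)$. By Proposition~\ref{P:regen}(iii),
\[
P(z)^2\,\Q^0[z^\ell(N-H)]=o((1-z)^{-3/2}),
\]
and hence $\Q^0[N]=\Q^0[H]$.
\end{proof}

Put $f_n(x):=n^{-1/2}S^0_{\lfloor(n+1)x\rfloor\wedge n}$ for $x\in[0,1]$. By
Donsker's theorem, $f_n\Rightarrow\sigma B$. Note that
$|\Delta(f)-\Delta(g)|\le2\|f-g\|_\infty$. It follows from \eqref{E:range} below
that
\begin{equation}
\label{E:Delta}
n^{-1/2}\Delta_n^\delta=\Delta(f_n+\delta\sqrt n\,\iota)+O(|\delta|/\sqrt n).
\end{equation}

\medskip
\noindent
{\bf Proof of Theorem~\ref{T:window}}

If $t=1+s/\sqrt n$, then $\delta=1-t^2=-2s/\sqrt n-s^2/n$. By \eqref{E:KN},
Proposition~\ref{P:LLN}, and \eqref{E:Delta},
\begin{equation}
\label{E:diff}
n^{-1/2}K_n(1+s/\sqrt n)-\kappa\,\Delta(f_n-2s\iota)\to0
\end{equation}
in probability for each $s$. The first term is monotone in $s$, and the second is
Lipschitz in $s$ with constant $4\kappa$. Passing to a fine finite grid shows that
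\eqref{E:diff} holds uniformly on compact sets, in probability. The first
assertion follows from the continuous mapping theorem.

The gaps in the uniform model can be written as $X_i/\Sigma_n$, $1\le i\le n$,
where $X_0,\ldots,X_{n+1}$ are independent standard exponential variables with sum
$\Sigma_n$. Multiplying all steps by a positive constant does not change the
breaks. Therefore
\begin{equation}
\label{E:unif}
K_n^{\mathrm{unif}}(t)=K_n^{\mathrm{Poisson}}\bigl(t\sqrt{\Sigma_n/(n+1)}\bigr).
\end{equation}
This replaces $s$ by $s+f_n(1)/2+o(1)$, where the error tends to zero in
probability, uniformly on compact sets. The sequence $f_n(1)$ is tight and
$f_n-f_n(1)\iota\Rightarrow B^\circ$. The second assertion thus follows from the
uniform version of \eqref{E:diff}.
\qed

\section{The limit law}
\label{S:law}

Unless stated otherwise, $\delta=0$ in this section and the next.

\medskip
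\noindent
{\bf Proof of Theorem~\ref{T:formula}}

Write $\Lambda_s:=\Delta(B_{s\,\cdot})$ for $s>0$. Fix $q>0$ and an imaginary
number $\mu$, and put $\gamma:=\sqrt{2q}$. Take $z=e^{-q\eps^2}$,
$w=\eps\mu/\sigma$, and $v=\eps\lambda/\sigma$ with $\lambda>0$. By
Proposition~\ref{P:regen}(ii),
\[
\eps^2\sum_nz^n\,\E[e^{wS_n}(1-e^{-vH_n})]
=\eps G(z,w)^2\,\bigl(\eps U(z,w)-\eps U(z,w-v)\bigr).
\]
By Proposition~\ref{P:LLN} and \eqref{E:Delta},
$(S_n,H_n)/(\sigma\sqrt n)\Rightarrow(B_1,\Lambda_1)$. Hence the left side
converges as $\eps\downarrow0$, by dominated convergence. The last factor has a
nonzero limit by Proposition~\ref{P:compare}(i). Thus
$\mathcal G:=\lim_{\eps\downarrow0}c_1\eps G(z,w)^2$ exists, does not depend on
$\lambda$, and satisfies
\begin{equation}
\label{E:transform}
\int_0^\infty e^{-qs}\,\E[e^{\mu B_s}(1-e^{-\lambda\Lambda_s})]\,ds
=\mathcal G\Bigl(\frac1{\gamma-\mu}-\frac1{\gamma-\mu+\lambda}\Bigr).
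\end{equation}
Since $\Lambda_s\le2\sup_{r\le s}|B_r|$, we may divide by $\lambda$ and let
$\lambda\downarrow0$ to get
\begin{equation}
\label{E:mean}
\mathcal G=(\gamma-\mu)^2\int_0^\infty e^{-qs}\,\E[e^{\mu B_s}\Lambda_s]\,ds.
\end{equation}

It remains to compute this first moment. Put
\[
I_s:=-\inf_{0<r\le s}\frac1r\int_0^rB,
\]
and let $I'_s$ be the same functional of $(B_s-B_{s-r})_{0\le r\le s}$. Then
$\Lambda_s=B_s+I_s+I'_s$, and $(B_s,I'_s)$ has the distribution of $(B_s,I_s)$. For
$y>0$ we have $I_s\ge y$ if and only if $\zeta_y\le s$, where
\[
\zeta_y:=\inf\Bigl\{r>0:yr+\int_0^rB=0\Bigr\}.
\]
By the strong Markov property,
\begin{equation}
\label{E:I}
\int_0^\infty e^{-qs}\,\E[e^{\mu B_s}I_s]\,ds
=\frac2{\gamma^2-\mu^2}\int_0^\infty\E[e^{-q\zeta_y+\mu B_{\zeta_y}}]\,dy.
\end{equation}
McKean's formula \cite{McK} (see also \cite[Section 3.2]{AS}) states that
$(\zeta_y,-y-B_{\zeta_y})$ has, at $(t,x)\in(0,\infty)^2$, the density
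\[
\frac{3x}{\pi\sqrt{2\pi}\,t^2}\,e^{-2(y^2-yx+x^2)/t}\int_0^{4yx/t}\theta^{-1/2}e^{-3\theta/2}\,d\theta.
\]
Integrate over $y$, and substitute
\[
y=\tfrac12r(1-a_1),\qquad x=\tfrac12r(1+a_1),\qquad\theta=r^2a_2^2/t.
\]
Then $r=-B_{\zeta_y}$, the point $(a_1,a_2)$ ranges over the upper half $\mathbb D$
of the unit disc, and $\theta^{-1/2}\,d\theta\,dy\,dx=r^2t^{-1/2}\,dr\,da_1\,da_2$.
The measure $\int_0^\infty\P\{\zeta_y\in dt,\,-B_{\zeta_y}\in dr\}\,dy$ therefore
has the density
\begin{multline*}
\frac{3r^3}{2\pi\sqrt{2\pi}\,t^{5/2}}\iint_{\mathbb D}(1+a_1)\,
e^{-r^2(1+3a_1^2+3a_2^2)/(2t)}\,da_1\,da_2\\
=\frac r{2\sqrt{2\pi t^3}}\bigl(e^{-r^2/(2t)}-e^{-2r^2/t}\bigr)
=\tfrac12\psi_t(r)-\tfrac14\psi_t(2r),
\end{multline*}
where $\psi_t(r):=r(2\pi t^3)^{-1/2}e^{-r^2/(2t)}$. Here the term $a_1$ drops out by
symmetry, and the rest is integrated in polar coordinates. Because
$\int_0^\infty e^{-qt}\psi_t(r)\,dt=e^{-\gamma r}$, the last integral in
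\eqref{E:I} equals
\[
\frac1{2(\gamma+\mu)}-\frac1{4(2\gamma+\mu)}=\frac{3\gamma+\mu}{4(\gamma+\mu)(2\gamma+\mu)}.
\]
Also $\int_0^\infty e^{-qs}\,\E[B_se^{\mu B_s}]\,ds=4\mu/(\gamma^2-\mu^2)^2$.
Substituting into \eqref{E:mean},
\begin{equation}
\label{E:G}
\mathcal G=\frac{4\mu(2\gamma+\mu)+(\gamma-\mu)(3\gamma+\mu)}{(\gamma+\mu)^2(2\gamma+\mu)}
=\frac3{2\gamma+\mu}.
\end{equation}

Subtract \eqref{E:transform} from its limit as $\lambda\to\infty$. We get
\begin{multline*}
\int_0^\infty e^{-qs}\,\E[e^{\mu B_s-\lambda\Lambda_s};\Lambda_s>0]\,ds
=\frac3{(2\gamma+\mu)(\gamma-\mu+\lambda)}\\
=\int_0^\infty e^{-qs}\int_0^\infty\!\!\int_0^\infty
e^{\mu(x-y)-\lambda x}\,3\psi_s(x+2y)\,dx\,dy\,ds.
\end{multline*}
The two functions of $s$ are continuous by scaling, so they agree at $s=1$. Put
$b=x-y$. By uniqueness of transforms, on $\{\Lambda_1>0\}$ the pair
$(\Lambda_1,B_1)$ has the density $3(3x-2b)\phi(3x-2b)$ on $\{x>\max(b,0)\}$. Hence
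\begin{equation}
\label{E:joint}
\P\{\Delta(B)>x,\ B_1\in db\}=\phi(3x-2b)\,db,\quad x\ge\max(b,0).
\end{equation}
Since $B^\circ$ is independent of $B_1$, this proves the theorem for almost every
$b$. The distribution of $\Delta(B^\circ+b\iota)$ and the distribution on
$[0,\infty)$ specified in the theorem are both weakly continuous in $b$, so they
agree for every $b$.
\qed

\medskip
\noindent
{\bf Proof of Theorem~\ref{T:critical}}

By \eqref{E:KN}, Proposition~\ref{P:LLN}, and \eqref{E:Delta},
$K_n(1)/\sqrt n\Rightarrow\kappa\sigma\Delta(B)$. Since $\Delta(B)\ge B_1$,
\eqref{E:joint} gives
\[
\P\{\Delta(B)>x\}=\bar\Phi(x)+\int_{-\infty}^x\phi(3x-2b)\,db=\tfrac32\bar\Phi(x),
\quad x\ge0.
\]

It remains to treat $\P\{K_n(1)=1\}$. By Lemma~\ref{L:geometry}(i), there is no
break exactly when the convex minorant is a single chord, that is, when
$\bar S^\delta(j,n)\le\bar S^\delta(0,j-1)$ for $1\le j\le n$. The drift
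$\delta=1-t^2$ adds $\delta(n+1)/2$ to the difference of these two means. Thus
\[
T_n^2-1=\frac2{n+1}\max_{1\le j\le n}\bigl(\bar S^0(j,n)-\bar S^0(0,j-1)\bigr).
\]
By Donsker's theorem, $\sqrt n(T_n-1)\Rightarrow\sigma\Theta(B)$ jointly with
$f_n\Rightarrow\sigma B$, where
\[
\Theta(f):=\sup_{0<x<1}\Bigl(\frac1{1-x}\int_x^1f-\frac1x\int_0^xf\Bigr).
\]
Observe that $\Theta(f+b\iota)=\Theta(f)+b/2$, and that $\Theta(f)>0$ if and only
if $\Delta(f)>0$. In particular $\Theta(B)=\Theta(B^\circ)+B_1/2$ has no atoms.
Therefore
\[
\P\{K_n(1)=1\}=\P\{T_n\le1\}\to\P\{\Theta(B)\le0\}=\P\{\Delta(B)=0\}=\tfrac14.
\]
\qed

\medskip
\noindent
{\bf Proof of Corollary~\ref{C:uniform}}

The first limit follows from Theorems~\ref{T:window} and~\ref{T:formula} with
$s=b=0$. By \eqref{E:unif} and the preceding proof, in the uniform model
\[
\sqrt n(T_n-1)\Rightarrow\Theta(B)-B_1/2=\Theta(B^\circ).
\]
Moreover,
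$\P\{\Theta(B^\circ)>x\}=\P\{\Delta(B^\circ-2x\iota)>0\}=e^{-6x^2}$.
\qed

\section{The masses of the clusters}
\label{S:masses}

Put $A(x):=\int_0^xB$ and
\[
\mathcal R:=\{a\in[0,1]:A(x)\ge A(a)+B_a(x-a)\text{ for all }x\in[0,1]\}.
\]

\begin{lem}
\label{L:contact}
Almost surely, $\mathcal R$ is a compact subset of $(0,1)$, and no point of
$\mathcal R$ is interior to an interval on which the convex minorant of $A$ on
$[0,1]$ is affine.
\end{lem}

\begin{proof}
The set is closed by continuity. By symmetry and Blumenthal's zero--one law, $A$
takes negative values at arbitrarily small times. So $0\notin\mathcal R$, and
$1\notin\mathcal R$ by time reversal.

Suppose that $a\in\mathcal R$ is interior to a maximal interval $[a_-,a_+]$ on
which the minorant equals an affine function $g$. Then $A\ge g$ on $[0,1]$, with
equality at $a_-$, $a$, and $a_+$. Choose rationals $r_1\in(a_-,a)$ and
$r_2\in(a,a_+)$ with $A(r_2)>g(r_2)$. Then $g$ is the right tangent at $r_1$ to the
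convex minorant of $A$ on $[0,r_2]$.

For fixed $r_1<r_2<1$ this tangent is determined by $(B_x)_{x\le r_2}$. Hence the
first time $\zeta$ after $r_2$ at which $A$ meets it is a stopping time. On the
event under consideration $r_2<\zeta\le1$, and $B_\zeta$ is at most the slope of
$g$. We have $\P\{\zeta=1\}=0$, because $A(1)$ has a density given
$(B_x)_{x\le r_2}$. By the strong Markov property and the first paragraph, $A$
goes below $g$ immediately after $\zeta$. This contradicts $A\ge g$ on $[0,1]$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{T:masses}}

Regard the empty set as an isolated point for the Hausdorff metric. By
Skorokhod's representation we may suppose that $f_n\to\sigma B$ uniformly, almost
surely. Let $\mathcal V_n$ be the set of breaks. A break at $j$ implies $L(0,j)$
and $R(j-1,n)$, so every limit point of the sets $\mathcal V_n/n$ lies in
$\mathcal R$. Conversely, after rescaling, the convex minorants in
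Lemma~\ref{L:geometry} converge uniformly to that of $A$. If a neighborhood of
$a\in\mathcal R$ missed $\mathcal V_n/n$ for infinitely many $n$, then the limiting
minorant would be affine near $a$, contrary to Lemma~\ref{L:contact}. Thus
$\mathcal V_n/n\to\mathcal R$ and $\mathcal M_n\to\{0,1\}\cup\mathcal R$. By
Theorem~\ref{T:critical}, $\P\{\mathcal R=\emptyset\}=\frac14$.

We next show that $\Z[0,n]/n\to\mathcal R$ in probability. By
Lemma~\ref{L:geometry}(i), each free point is within distance $1$ of a break. Fix
$\eta>0$, and put $M=\lfloor\eta n\rfloor$ and $\chi:=1+|\xi_1|$. Consider the event
that some break $j\in[2\eta n,(1-2\eta)n]$ has no free point in $[j-1-M,j+M]$. By
\eqref{E:hM} and both refinements of \eqref{E:split}, its probability is at most
\[
C(\eta)\sqrt n\,\E[\chi\min\{1,\chi^2/n\}]
=C(\eta)\,\E[\chi^2\min\{\sqrt n/\chi,\chi/\sqrt n\}].
\]
This tends to zero by dominated convergence. Since $\mathcal R$ is a compact subset
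of $(0,1)$ and $\eta$ is arbitrary, the claim follows.

It now suffices to identify the limit of $\Z[0,\nu]/\nu$, given that the set is
nonempty, where $\nu$ is independent of the walk, $\P\{\nu=n\}=(1-z)z^n$, and
$z=e^{-\eps^2}\uparrow1$. Write $\Z[0,\nu]=\{k_0<\cdots<k_r\}$. By
\eqref{E:product}, the three objects $k_0$, $\Z[0,\nu]-k_0$, and $\nu-k_r$ are
conditionally independent.

The variables $\eps^2k_0$ and $\eps^2(\nu-k_r)$ have the Laplace transform
\[
\frac{G(e^{-(1+q)\eps^2},0)}{G(e^{-\eps^2},0)}\to(1+q)^{-1/4},
\]
by \eqref{E:G}. So each converges to a gamma variable with shape $\frac14$.

The set $\Z[0,\nu]-k_0$ has successive gaps $l_1,\ldots,l_r$ with probability
\[
(1-F(z,0))\prod_{i=1}^rz^{l_i}\,\Q\{\ell=l_i\}.
\]
This is the distribution of a renewal set started at $0$, with step distribution
$\Q\{\ell\in\cdot\}$, cut off at an independent copy of $\nu$. By
Proposition~\ref{P:compare}(i), $1-F(z,0)\sim c\sqrt{1-z}$. The rescaled renewal
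process therefore converges to a stable subordinator of index $\frac12$, whose
closed range is the zero set of a Brownian motion. Hence
$\eps^2(\Z[0,\nu]-k_0)$ converges in distribution to a Brownian zero set cut off at
an independent standard exponential time. By L\'evy's decomposition at the last
zero, this set is a copy of $\mathcal B$ multiplied by an independent gamma
variable with shape $\frac12$. Dividing by the sum of the three gamma variables
gives the stated distribution.
\qed

\section{Some convex geometry}

Fix any real steps, and choose numbers $A_l$ with $A_{l+1}-A_l=S_l$. For $i\le k$,
let $C_{i,k}$ be the greatest convex function on $[i,k+1]$ with
$C_{i,k}(l)\le A_l$ at each integer $l$ in that interval. It is piecewise linear
and agrees with $(A_l)$ at its corners and endpoints. A {\em face} is a maximal
interval on which it is affine.

\begin{lem}
\label{L:geometry}
\begin{itemize}
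\item[(i)] The breaks of $[i,k]$ are the corners of $C_{i,k}$, and $J_j[i,k]$ is
the increase in slope at $j$. A point $j$ is free if and only if $[j,j+1]$ is a
face. Moreover,
\begin{equation}
\label{E:range}
\sum_{j=i+1}^kJ_j[i,k]=\max_{i\le l\le k}\bar S(l,k)-\min_{i\le l\le k}\bar S(i,l).
\end{equation}
If $i<k$ and $E(i,k)$ holds, then this sum equals $S_k-S_i$ and is strictly
positive.
\item[(ii)] We have $j\in\Z[i,k]$ if and only if $j\in\Z[i,j]\cap\Z[j,k]$. In that
case $\Z[i,k]=\Z[i,j]\cup\Z[j,k]$, and $J_l[i,k]$ equals $J_l[i,j]$ for $l\le j$
and $J_l[j,k]$ for $l>j$.
\item[(iii)] If $j$ is a break of $[i,k]$, then $J_j[i,k]\le\xi_j$, the events
$L(i,j)$ and $R(j-1,k)$ hold, and $\Z[i,k]=\Z[i,j-1]\cup\Z[j,k]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The mean $\bar S(l,l')$ is the slope of the chord from $(l,A_l)$ to
$(l'+1,A_{l'+1})$. So a line through $(j,A_j)$ lies weakly below all the points
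exactly when its slope is at least $\max_{l<j}\bar S(l,j-1)$ and at most
$\min_{l\ge j}\bar S(j,l)$. This identifies the corners and the increases in slope.
The event $L(i,j)\cap R(j,k)$ says that the line through $(j,A_j)$ and
$(j+1,A_{j+1})$ lies strictly below all the other points, which means that
$[j,j+1]$ is a face. The right side of \eqref{E:range} is the last slope of
$C_{i,k}$ minus the first. If $i<k$ and $E(i,k)$ holds, then $[i,i+1]$ and
$[k,k+1]$ are distinct faces, with slopes $S_i$ and $S_k$.

\noindent
(ii) The first assertion restates the definition. If $j$ is free, then $[j,j+1]$ is
the last face of $C_{i,j}$ and the first face of $C_{j,k}$, and the two functions
agree there. Together they form a convex function on $[i,k+1]$ lying below all the
points. This function dominates $C_{i,k}$ by the maximality of its two parts, and
so it equals $C_{i,k}$. Now apply (i).

\noindent
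(iii) Take $l=j$ in the minimum defining $J_j$, or $l=j-1$ in the maximum, or both.
This gives $L(i,j)$, $R(j-1,k)$, and $J_j\le\xi_j$, respectively. Since $j$ is a
corner, the restrictions of $C_{i,k}$ to $[i,j]$ and $[j,k+1]$ are $C_{i,j-1}$ and
$C_{j,k}$, and no face straddles $j$. Apply (i) once more.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} F. Aurzada and T. Simon, \emph{Persistence probabilities and
exponents}, L\'evy Matters V, Lecture Notes in Math. 2149, Springer, 2015.
Section numbers refer to arXiv:1203.6554.

\bibitem{Ber98} J. Bertoin, \emph{The inviscid Burgers equation with Brownian
initial velocity}, Comm. Math. Phys. \textbf{193} (1998), 397--406.

\bibitem{Ber99} J. Bertoin, \emph{Renewal theory for embedded regenerative sets},
Ann. Probab. \textbf{27} (1999), 1523--1535.

\bibitem{DDG} A. Dembo, J. Ding, and F. Gao, \emph{Persistence of iterated partial
sums}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 873--884.

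\bibitem{DW} D. Denisov and V. Wachtel, \emph{Exit times for integrated random
walks}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015), 167--193.

\bibitem{DK} S. Donderwinkel and B. Kolesnik, \emph{Sina\u{\i} excursions: an
analogue of Sparre Andersen's formula for the area process of a random walk},
arXiv:2403.12941.

\bibitem{EO} S. N. Evans and M. Ouaki, \emph{Two continua of embedded regenerative
sets}, arXiv preprint, 2020.

\bibitem{Fel} W. Feller, \emph{An introduction to probability theory and its
applications}, vol. II, 2nd ed., Wiley, 1971.

\bibitem{Gir01} C. Giraud, \emph{Clustering in a self-gravitating one-dimensional
gas at zero temperature}, J. Stat. Phys. \textbf{105} (2001), 585--604.

\bibitem{Gir05} C. Giraud, \emph{Gravitational clustering and additive
coalescence}, Stochastic Process. Appl. \textbf{115} (2005), 1302--1322.

\bibitem{LS} M. Lifshits and Z. Shi, \emph{Aggregation rates in one-dimensional
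stochastic systems with adhesion and gravitation}, Ann. Probab. \textbf{33}
(2005), 53--81.

\bibitem{MP} Ph. A. Martin and J. Piasecki, \emph{Aggregation dynamics in a
self-gravitating one-dimensional gas}, J. Stat. Phys. \textbf{84} (1996),
837--857.

\bibitem{McK} H. P. McKean, \emph{A winding problem for a resonator driven by a
white noise}, J. Math. Kyoto Univ. \textbf{2} (1963), 227--235.

\bibitem{Per} Y. Peres, \emph{Points of increase for random walks}, Israel J.
Math. \textbf{95} (1996), 341--347.

\bibitem{Pet} V. V. Petrov, \emph{Sums of independent random variables}, Springer,
1975.

\bibitem{Sin} Ya. G. Sinai, \emph{Statistics of shocks in solutions of inviscid
Burgers equation}, Comm. Math. Phys. \textbf{148} (1992), 601--621.

\bibitem{Spi} F. Spitzer, \emph{A combinatorial lemma and its application to
probability theory}, Trans. Amer. Math. Soc. \textbf{82} (1956), 323--339.

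\bibitem{Vy08} V. Vysotsky, \emph{Clustering in a stochastic model of
one-dimensional gas}, Ann. Appl. Probab. \textbf{18} (2008), 1026--1058.

\bibitem{Vy14} V. Vysotsky, \emph{Positivity of integrated random walks}, Ann.
Inst. Henri Poincar\'e Probab. Stat. \textbf{50} (2014), 195--213.

\end{thebibliography}

\end{document}
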